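\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\DB}{\underline{\Omega}^0}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title{A short proof of the Hodge-theoretic criteria for $F$-nilpotence}
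\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirks and Witaszek characterized varieties of open $F$-nilpotent and open weakly $F$-nilpotent type in terms of the Du Bois complex, one direction being conditional on the weak ordinarity conjecture. We give a shorter and more elementary proof. Two direct applications of Serre vanishing replace Gabber's descent theorem and the theorem of Hara and Mehta--Srinivas.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Reduction modulo $p$ relates the singularities of complex algebraic geometry to conditions on Frobenius. Rational singularities correspond to $F$-rational ones \cite{Smi97,Har98,MS97}. Du Bois singularities correspond, in part conjecturally, to $F$-injective ones \cite{Sch09,BST17}. The gap between the two classes in characteristic $p$ is described by the following notion, which goes back to Blickle and Bondu \cite{BB05}.

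\begin{defi}
Let $(R,\m)$ be a reduced $F$-finite Noetherian local ring of characteristic $p>0$ and pure dimension $d$. Let $0^*\subseteq H^d_\m(R)$ consist of the classes $z$ for which some non-zero-divisor $a$ satisfies $aF^e(z)=0$ for all $e\gg0$. The ring $R$ is
\begin{enumerate}
\item \emph{weakly $F$-nilpotent} if Frobenius is nilpotent on $H^i_\m(R)$ for each $i<d$;
\item \emph{$F$-nilpotent} if Frobenius is also nilpotent on $0^*$.
\end{enumerate}
For a variety, these conditions are imposed at all closed points. A variety $X$ over a field $k$ of characteristic zero has \emph{open (weakly) $F$-nilpotent type} if it has a flat model over a finitely generated subring $A\subseteq k$ whose fibers $X_s$ are (weakly) $F$-nilpotent for all closed points $s$ of a non-empty open subset of $\Spec A$.
\end{defi}

Srinivas and Takagi \cite{ST17} found the Hodge-theoretic counterpart of $F$-nilpotence for normal isolated singularities. Dirks and Witaszek then treated arbitrary singularities, using the zeroth Du Bois complex $\DB_X$. The purpose of this article is to simplify the proof of their theorem.

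\begin{thm}[{\cite{DW26}}]\label{thm:main}
Let $f\colon Y\to X$ be a resolution of an equidimensional variety over a field of characteristic zero.
\begin{enumerate}
\item If $f^*\colon \DB_X\to Rf_*\cO_Y$ is an isomorphism, then $X$ has open $F$-nilpotent type.
\item If $\DB_X$ is Cohen--Macaulay, then $X$ has open weakly $F$-nilpotent type.
\end{enumerate}
If Conjecture \ref{conj:wo} is true, then so are the converses of (1) and (2).
\end{thm}

As in \cite{Sch09,DW26}, we write $\DB_X=R\rho_*\cO_G$, where $\rho\colon G\to X$ is the divisor lying over $X$ in an embedded log resolution, and we reduce $G$ modulo $p$. The proof in \cite{DW26} then has three main steps, each of which we replace by something lighter.
\begin{itemize}
\item To compare $G$ with $X$, it passes to perfections and applies Gabber's $h$-descent theorem. We factor a single Frobenius through a single thickening of $G$ (Lemma~\ref{lem:thick}).
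\item To compare $Y$ with tight closure, it uses the equality $\tau(\omega_X)=f_*\omega_Y$ for $p\gg0$ \cite{Har98,MS97,Smi00}, which rests on Akizuki--Nakano vanishing. Nilpotence requires only that the Cartier operator send $f_*\omega_Y$ into $\tau(\omega_X)$, and this follows from Serre vanishing (Lemma~\ref{lem:tau}).
\item To compare $Y$ with $G$, it constructs a tower of two embedded resolutions. We observe that $\rho$ has a rational section, so that $f$ can be chosen to factor as $Y\to G\to X$.
\end{itemize}
Each half of the theorem then becomes a statement about one finitely generated module. The Hodge-theoretic condition says that this module vanishes, and the Frobenius condition says that its reductions are nilpotent. The argument also bounds the order of nilpotence (Remark \ref{rmk:exponent}).

\begin{rmk}
The ingredients have the following precedents. Schwede \cite{Sch09} used Serre vanishing, in the way we do in Lemma \ref{lem:thick}, to show that Frobenius kills the higher cohomology sheaves of the reduction of $\DB_X$. Lemma \ref{lem:tau} isolates an elementary part of the method of Hara and Mehta--Srinivas, and the quasi-isomorphism in its proof is that of \cite[Lemma 3.3]{Har98}; see also \cite{DI87}. Lemma \ref{lem:wo}, needed only for the converses, is not new: \cite{DW26} deduces such a statement from \cite[Theorem 4.4]{BST17}. We include a proof, adapted from \cite[Section 5]{MS11} and \cite[Section 4]{BST17}. The rational section comes from the usual proof of Nishimura's lemma, and working with Cartier operators up to nilpotence is the point of view of \cite{BB11}.
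\end{rmk}

The arithmetic hypothesis in Theorem \ref{thm:main} is the following.

\begin{conj}[{Weak ordinarity, \cite[Conjecture 1.1]{MS11}}]\label{conj:wo}
Let $V$ be a smooth projective variety of dimension $r$ over a field $k$ of characteristic zero, with a model over a finitely generated subring $A\subseteq k$. Then the closed points $s$ for which Frobenius is bijective on $H^r(V_s,\cO_{V_s})$ are dense in $\Spec A$.
\end{conj}

\section{Preliminaries}

This section fixes notation and recalls standard facts.

\subsection{Notation and terminology}
A \emph{variety} is a reduced, separated scheme of finite type over a field; it may be reducible. We abbreviate simple normal crossing to \emph{snc}. A complex $K\in D^b_{\rm coh}(X)$ is \emph{Cohen--Macaulay} if $H^i_x(K)=0$ whenever $x\in X$ and $i<\dim\cO_{X,x}$.

We use the following description of the Du Bois complex.

\begin{thm}[{\cite{Sch07}; see also \cite[Theorem 5.3]{Sch09}}]\label{thm:DB}
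Let $X$ be a nowhere dense closed subvariety of a smooth variety $W$ in characteristic zero. Let $\pi\colon T\to W$ be a log resolution of $(W,X)$ that is an isomorphism over $W\setminus X$, and let $\rho\colon G:=\pi^{-1}(X)^{\rm red}\to X$ be its restriction. Then pullback gives an isomorphism
\[
\rho^*\colon\DB_X\xrightarrow{\ \cong\ } R\rho_*\DB_G=R\rho_*\cO_G .
\]
\end{thm}

\subsection{Duality and the Cartier operator}
Let $P=\kappa[x_1,\dots,x_n]$, where $\kappa$ is a field. For a scheme $Z$ proper over $P$, with dualizing complex $\omega_Z^\bullet$ relative to $\kappa$, put
\begin{equation}\label{eq:M}
M_i(Z):=H^{-i}(Z,\omega^\bullet_Z)\cong\Ext^{n-i}_P\bigl(R\Gamma(Z,\cO_Z),\omega_P\bigr).
\end{equation}
The isomorphism is Grothendieck duality. These are finitely generated $P$-modules, and a proper morphism $h$ induces trace maps $h_*$ between them. If $Z$ is Cohen--Macaulay of pure dimension $r$, then $M_i(Z)=H^{r-i}(Z,\omega_Z)$.

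Let $X\subseteq\Spec P$ be a closed subvariety of pure dimension $d$. Then $M_i(X)=0$ for $i>d$, and $\omega_X:=M_d(X)$ is a module of rational $d$-forms on $X$. For a resolution $f\colon Y\to X$, the map $f_*\colon H^0(Y,\omega_Y)\to\omega_X$ is the natural inclusion.

Suppose that $\kappa$ is finite of characteristic $p$. Dualizing complexes relative to $\kappa$ and to $\mathbf F_p$ agree, so $M_i$ is a functor for all proper morphisms, $\kappa$-linear or not. The absolute Frobenius therefore induces an operator $C$ on $M_i(Z)$. It commutes with every $h_*$ and satisfies $C(a^p\eta)=aC(\eta)$. We call a module with such an operator \emph{nilpotent} if $C^e=0$ for some $e$. Nilpotence passes to submodules, quotients and extensions.

On top forms of a smooth variety, $C$ is the Cartier operator \cite[Section 1.3]{BK05}. It kills exact forms. In \'etale coordinates $t_1,\dots,t_d$, with $dt=dt_1\wedge\dots\wedge dt_d$ and $\mathbf 1=(1,\dots,1)$, it satisfies
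\begin{equation}\label{eq:cartier}
C^e(t^{v-\mathbf 1}\,dt)=
\begin{cases}
t^{v/p^e-\mathbf 1}\,dt&\text{if }v\in p^e\Z^d,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{$F$-nilpotent singularities}
Let $X=\Spec R$ be a variety of pure dimension $d$ over a finite field. The \emph{parameter test submodule} $\tau(\omega_X)$ is the smallest $C$-stable submodule of $\omega_X$ that is non-zero at every generic point \cite[Definition 2.33]{BlST15}.

At a closed point $x$, local duality pairs $M_i(X)$ with $H^i_x(\cO_X)$ and makes $C$ adjoint to Frobenius. Under this pairing, $0^*$ is the annihilator of $\tau(\omega_X)$. Indeed, $aF^e(z)=0$ means that $z$ annihilates $C^e(a\omega_X)$. For a non-zero-divisor $a$, the module $\sum_{e\ge e_0}C^e(a\omega_X)$ contains $\tau(\omega_X)$, and equals it when $a\omega_X\subseteq\tau(\omega_X)$. Hence, as in \cite[Lemma 2.3]{ST17},
\begin{align}
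X\text{ is weakly $F$-nilpotent}&\iff M_i(X)\text{ is nilpotent for all }i<d,\label{eq:wFn}\\
X\text{ is $F$-nilpotent}&\iff \text{these modules and }\omega_X/\tau(\omega_X)\text{ are nilpotent.}\label{eq:Fn}
\end{align}

\subsection{Reduction modulo $p$}\label{ss:red}
Finitely many varieties, morphisms and coherent sheaves over a field $k$ of characteristic zero have flat models over a regular finitely generated subring $A\subseteq k$. A subscript $s$ denotes the fiber over a closed point of $\Spec A$, whose residue field is finite. After localizing $A$, we may assume that the residue characteristics exceed a given bound, and that the fibers inherit properties such as being reduced, equidimensional, smooth, snc, birational or generically \'etale.

By generic freeness, we may also assume that finitely many given coherent higher direct images, kernels and cokernels commute with passage to the fibers. The same holds for the modules \eqref{eq:M}. Indeed, $R\Gamma(Z_A,\cO_{Z_A})$ and its dual are perfect complexes over $A[x_1,\dots,x_n]$ compatible with base change, and their cohomology becomes $A$-free after localizing $A$.

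Both kinds of $F$-nilpotence persist under finite extensions of a finite ground field, by flat base change and \cite[Proposition 2.4(4)]{ST17}. So we are free to enlarge $A$ in the definition of open (weakly) $F$-nilpotent type. In particular, these properties can be checked on a finite affine open cover.

\section{Proof of the main theorem}

We begin with two lemmas over a finite field $\kappa$ of characteristic $p$. Serre vanishing will supply their hypotheses for $p\gg0$.

\begin{lem}\label{lem:thick}
Let $X\subseteq\A^n_\kappa=\Spec P$ be a closed subvariety. Let $\pi\colon T\to\A^n_\kappa$ be a proper birational morphism such that $T$ is smooth, $R\Gamma(T,\cO_T)=P$, and $G:=\pi^{-1}(X)^{\rm red}$ is a divisor. Write $\rho\colon G\to X$ for the restriction of $\pi$. Suppose that a divisor $D$ with $G\le D\le pG$ satisfies
\begin{equation}\label{eq:D}
H^j(T,\cO_T(-D))=0\quad\text{for all }j>0.
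\end{equation}
Then $C$ kills the kernel and the cokernel of $\rho_*\colon M_i(G)\to M_i(X)$ for every $i$.
\end{lem}

\begin{proof}
Let $J=H^0(T,\cO_T(-D))\subseteq P$ and $X'=\Spec P/J$. By \eqref{eq:D} we have $R\Gamma(D,\cO_D)=P/J$. So the map $M_i(D)\to M_i(X')$ is an isomorphism, by \eqref{eq:M}.

The ideal of $X$ is $I=H^0(T,\cO_T(-G))$. Since $G\le D\le pG$, we have $J\subseteq I$, and $a^p\in J$ for all $a\in I$. Thus Frobenius maps $D$ into $G$ and $X'$ into $X$, giving a commutative diagram
\[
\begin{tikzcd}
G\ar[r,hook]\ar[d,"\rho"']&D\ar[r,"F"]\ar[d]&G\ar[d,"\rho"]\\
X\ar[r,hook]&X'\ar[r,"F"]&X
\end{tikzcd}
\]
whose rows compose to the Frobenius morphisms of $G$ and $X$. The composite
\[
\gamma\colon M_i(X)\to M_i(X')\cong M_i(D)\to M_i(G)
\]
therefore satisfies $\gamma\rho_*=C$ and $\rho_*\gamma=C$.
\end{proof}

\begin{lem}\label{lem:tau}
Let $X=\Spec R$ be a variety of pure dimension $d$ over $\kappa$, and let $(t_1,\dots,t_d)\colon X\to\A^d_\kappa$ be finite and generically \'etale. Let $Y\to X$ be a resolution and $E\subseteq Y$ an snc divisor. Suppose that a divisor $B$ with $E\le B\le pE$ satisfies
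\begin{equation}\label{eq:B}
\begin{aligned}
&H^j\bigl(Y,\Omega^i_Y(\log E)(-B)\bigr)=0\quad\text{for all $i$ and all $j>0$, and}\\
&H^0\bigl(Y,\omega_Y(E-B)\bigr)\subseteq R\,dt .
\end{aligned}
\end{equation}
Then $C\bigl(H^0(Y,\omega_Y)\bigr)\subseteq\tau(\omega_X)\subseteq H^0(Y,\omega_Y)$.
\end{lem}

\begin{proof}
Write $\tau=\tau(\omega_X)$. The second inclusion holds by the minimality of $\tau$.

We first check that $dt\in\tau$. The support of $\omega_X/\tau$ has dimension less than $d$, so $b\,dt\in\tau$ for some non-zero $b\in\kappa[t_1,\dots,t_d]$. Let $\lambda t^u$ be a non-zero term of $b$, and take $p^e>\deg b$. By \eqref{eq:cartier},
\[
\lambda^{1/p^e}dt=C^e\bigl(t^{(p^e-1)\mathbf 1-u}\,b\,dt\bigr)\in\tau .
\]

Next, for a divisor $\Delta$ supported on $E$, consider the de Rham complex $\cK_\Delta=\Omega^\bullet_Y(\log E)(-\Delta)$, whose top term is $\omega_Y(E-\Delta)$. We claim that $\cK_B\subseteq\cK_E$ is a quasi-isomorphism. We can pass from $E$ to $B$ by adding one component at a time. So it suffices to show that $\cK_\Delta/\cK_{\Delta+E_1}$ is acyclic when the component $E_1$ has coefficient $\mu\in\{1,\dots,p-1\}$ in $\Delta$. Take local coordinates $y_1,\dots,y_d$ adapted to $E$, with $E_1=\{y_1=0\}$, and let $\iota$ be contraction with $y_1\partial/\partial y_1$. Let $y^\Delta$ be the monomial defining $\Delta$. For a function $h$ and a wedge product $\alpha$ of the standard basis elements of $\Omega^1_Y(\log E)$, Cartan's formula gives
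\[
(d\iota+\iota d)(y^\Delta h\,\alpha)=y^\Delta\Bigl(\mu h+y_1\frac{\partial h}{\partial y_1}\Bigr)\alpha .
\]
Thus multiplication by the unit $\mu$ is locally null-homotopic on the quotient, proving the claim.

The terms of $\cK_B$ have no higher cohomology by \eqref{eq:B}, so the map
\[
H^0(Y,\omega_Y(E-B))\longrightarrow\mathbf H^d(Y,\cK_B)=\mathbf H^d(Y,\cK_E)
\]
is surjective. Hence any $\eta\in H^0(Y,\omega_Y)$ has the same class in $\mathbf H^d(Y,\cK_E)$ as some
\[
\theta\in H^0(Y,\omega_Y(E-B))\subseteq R\,dt\subseteq\tau .
\]
Since $\cK_E\subseteq\Omega_Y^\bullet$ and $C$ kills exact forms, $C$ defines a map of complexes of abelian sheaves $\cK_E\to\omega_Y[-d]$. So $C(\eta)$ depends only on the class of $\eta$, and $C(\eta)=C(\theta)\in\tau$.
\end{proof}

Weak ordinarity enters only through the next lemma.

\begin{lem}[{cf.\ \cite[Theorem 5.10]{MS11}, \cite[Theorem 4.4]{BST17}}]\label{lem:wo}
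Assume Conjecture \ref{conj:wo}. Let $k$ be a field of characteristic zero, $\pi\colon T\to\PP^n_k$ a morphism from a connected smooth projective variety, $G\subseteq T$ an snc divisor, and $\cM^j=R^j\pi_*\omega_G$. After enlarging $A$, there is a dense set of closed points $s\in\Spec A$ such that $C\colon F_*\cM^j_s\to\cM^j_s$ is surjective for all $j$.
\end{lem}

\begin{proof}
Choose $m>0$ such that every $\cM^j(m)$ is globally generated and has no higher cohomology. We may assume the same on the fibers. Let $H\subseteq\PP^n_k$ be a general hypersurface of degree $m$. By Bertini's theorem, $L=G\cap\pi^{-1}(H)$ is a Cartier divisor on $G$ and an snc divisor on the smooth variety $\pi^{-1}(H)$.

We claim that, for a dense set of $s$, Frobenius is bijective on all cohomology groups of $\cO_{G_s}$ and $\cO_{L_s}$. These groups are finite, so injectivity and bijectivity are equivalent. The resolution
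\[
0\to\cO_G\to\bigoplus_a\cO_{G_a}\to\bigoplus_{a<b}\cO_{G_a\cap G_b}\to\cdots
\]
by intersections of components, and its analogue for $L$, reduce the claim to finitely many groups $H^j(V,\cO_V)$ with $V$ smooth, connected and projective. Cut $V$ down to dimension $j$ by general hypersurfaces of large degree. By Serre duality and Serre vanishing, this embeds $H^j(V,\cO_V)$ in the top cohomology $H^j(W,\cO_W)$ of a smooth projective variety $W$. Discard those $W$ for which this group is zero, and apply Conjecture \ref{conj:wo} to the product of the others. By the K\"unneth formula, Frobenius is then injective on each $H^j(W_s,\cO_{W_s})$. This proves the claim.

Fix such an $s$ and drop it from the notation. By the five lemma, Frobenius is bijective on the cohomology of the ideal sheaf $\cO_G(-L)$. This action factors through
\[
\cO_G(-L)\to F_*\bigl(\cO_G(-pL)\bigr)=(F_*\cO_G)\otimes\cO_G(-L),
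\]
which is therefore injective on cohomology. By Serre duality,
\[
H^j\bigl(G,(F_*\omega_G)\otimes\cO_G(L)\bigr)\longrightarrow H^j(G,\omega_G(L))=H^0(\PP^n,\cM^j(m))
\]
is surjective. This map factors through $H^0(\PP^n,(F_*\cM^j)(m))$. As $\cM^j(m)$ is globally generated, $F_*\cM^j\to\cM^j$ is surjective.
\end{proof}

We now choose the resolutions to which the lemmas will be applied. Recall that a composition of blow-ups of an affine variety carries an effective anti-ample Cartier divisor supported on the preimages of the centers.

\begin{setting}\label{setting}
Let $X=\Spec R\subseteq\A^n_k$ be a closed subvariety of pure dimension $d<n$, where $k$ has characteristic zero.

\smallskip
\emph{The divisor $G$.} Let $\overline T\to\PP^n_k$ be a log resolution of the closure $\overline X$, obtained by blowing up centers over $\overline X$, and let $\overline G$ be the reduced preimage of $\overline X$. Let $\pi\colon T\to\A^n_k$ and $\rho\colon G\to X$ be the restrictions over $\A^n_k$. Then $R\pi_*\cO_T=\cO_{\A^n}$. Take an effective anti-ample divisor $N$ on $T$ supported on $G$. By Serre vanishing, $D=G+mN$ satisfies \eqref{eq:D} for $m\gg0$.

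\smallskip
\emph{A rational section of $\rho$.} Let $\xi$ be a generic point of $X$. The regular local ring $\cO_{\A^n,\xi}$ has a quotient $\Lambda$ that is a discrete valuation ring. The generic point of $\Spec\Lambda$ lies outside $X$, where $\pi$ is an isomorphism. By properness, $\Spec\Lambda$ lifts to $T$, and its closed point gives a section of $\rho$ over $\xi$.

\smallskip
\emph{The resolution $Y$.} Fix a Noether normalization $(t_1,\dots,t_d)\colon X\to\A^d_k$. It is generically \'etale, so $c\,\omega_X\subseteq R\,dt$ for some non-zero-divisor $c\in R$. By a sequence of blow-ups, first eliminate the indeterminacy of the rational section and then resolve singularities. We obtain a resolution that factors as
\[
f\colon Y\xrightarrow{\ g\ }G\xrightarrow{\ \rho\ }X,
\]
and we may arrange that an snc divisor $E\subseteq Y$ supports both $\divi_Y(c)$ and an effective anti-ample divisor $N'$. For $m\gg0$, the divisor $B=E+\divi_Y(c)+mN'$ satisfies \eqref{eq:B}. The first condition is Serre vanishing, and the second holds because $H^0(Y,\omega_Y(E-B))\subseteq c\,\omega_X$.
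\end{setting}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The statement is local on $X$. It is also independent of $f$: any two resolutions are dominated by a third, and $Rh_*\cO_{Y'}=\cO_Y$ for a proper birational morphism $h\colon Y'\to Y$ of smooth varieties. So we may work in Setting \ref{setting}. Grauert--Riemenschneider vanishing gives
\begin{equation}\label{eq:GR}
M_i(Y)=H^{d-i}(Y,\omega_Y)=0\quad\text{for }i\ne d.
\end{equation}
Consider the finitely generated modules
\[
Q=\bigoplus_i\coker\bigl(g_*\colon M_i(Y)\to M_i(G)\bigr)
\qquad\text{and}\qquad
Q'=\bigoplus_{i<d}M_i(G).
\]
Spread everything out as in Section \ref{ss:red}, with residue characteristics so large that $D\le pG$ and $B\le pE$. Then \eqref{eq:GR} and Lemmas \ref{lem:thick} and \ref{lem:tau} apply to every closed fiber. We may assume that the models of $Q$ and $Q'$ are $A$-free and commute with passage to fibers. So for each $s$, the module $Q$ vanishes if and only if $Q_s$ does, and likewise for $Q'$.

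\medskip
\noindent\textbf{Part 1.} \emph{The map $f^*\colon\DB_X\to Rf_*\cO_Y$ is an isomorphism if and only if $Q=0$, and $X_s$ is $F$-nilpotent if and only if $Q_s$ is nilpotent.}

\smallskip
Theorem \ref{thm:DB} and the functoriality of $\DB$ identify $f^*$ with $g^*\colon R\rho_*\cO_G\to Rf_*\cO_Y$. By duality, this is an isomorphism exactly when $g_*\colon M_i(Y)\to M_i(G)$ is bijective for all $i$. By \eqref{eq:GR}, the map $f_*=\rho_*g_*$ is injective in every degree, hence so is $g_*$. This proves the first assertion.

Now work on the fiber over $s$. For $i\neq d$, the cokernel of $f_*$ is $M_i(X_s)$. For $i=d$, by Lemma \ref{lem:tau}, it is the quotient of $\omega_{X_s}/\tau(\omega_{X_s})$ by a submodule killed by $C$. By \eqref{eq:Fn}, therefore, $X_s$ is $F$-nilpotent exactly when $\coker f_*$ is nilpotent in every degree. In the exact sequence
\[
\ker\rho_*\to\coker g_*\to\coker f_*\to\coker\rho_*
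\]
the outer terms are nilpotent by Lemma \ref{lem:thick}. This proves the second assertion.

\medskip
\noindent\textbf{Part 2.} \emph{The complex $\DB_X$ is Cohen--Macaulay if and only if $Q'=0$, and $X_s$ is weakly $F$-nilpotent if and only if $Q'_s$ is nilpotent.}

\smallskip
Let $x\in X$ have closure of dimension $\delta$, so that $\dim\cO_{X,x}=d-\delta$. By Theorem \ref{thm:DB} and local duality, $H^i_x(\DB_X)$ is the Matlis dual of $M_{i+\delta}(G)_x$. This proves the first assertion. The second follows from \eqref{eq:wFn} and Lemma \ref{lem:thick}.

\medskip
\noindent\textbf{Conclusion.} The zero module is nilpotent, so Parts 1 and 2 prove (1) and (2).

Now assume Conjecture \ref{conj:wo}. Since $M_i(G)=H^{n-1-i}(G,\omega_G)$, Lemma \ref{lem:wo} applied to $\overline G\subseteq\overline T$ gives a dense set of $s$ for which $C$ is surjective on every $M_i(G_s)$, hence on $Q_s$ and $Q'_s$. If $X$ has open $F$-nilpotent type, this set contains a point $s$ with $X_s$ $F$-nilpotent. Then $C$ is both surjective and nilpotent on $Q_s$. So $Q_s=0$, hence $Q=0$, and $f^*$ is an isomorphism. The same argument with $Q'$ proves the converse of (2).
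\end{proof}

\begin{rmk}\label{rmk:exponent}
For $s$ in a non-empty open set, the proof gives orders of nilpotence that do not depend on $X$. If $\DB_X$ is Cohen--Macaulay, then $M_i(G_s)=0$ for $i<d$. By Lemma \ref{lem:thick}, Frobenius is then zero on $H^i_x(\cO_{X_s})$ for all closed points $x$ and all $i<d$. If $f^*$ is an isomorphism, Lemma \ref{lem:thick} also gives $C(\omega_{X_s})\subseteq H^0(Y_s,\omega_{Y_s})$. Then $C^2(\omega_{X_s})\subseteq\tau(\omega_{X_s})$ by Lemma \ref{lem:tau}, so $F^2$ kills $0^*$.
\end{rmk}

\end{document}
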